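\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sV}{\mathcal{V}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ch}{Ch}

\title[Fujita decomposition along curves]{Fujita decomposition along curves with ample normal sheaf}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Fujita's decomposition of the direct image of the relative canonical sheaf holds on every curve of the base with ample normal sheaf, even inside the degeneracy locus. The generically ample summand of a canonical or pluricanonical direct image turns out to be ample on every smooth complete intersection curve of ample divisors.
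\end{abstract}

\maketitle

\section{Introduction}

In this paper we study the curves, in a base of arbitrary dimension, along which Fujita's decomposition of Hodge bundles is valid.
Let $f: X \to Y$ be a surjective morphism from a compact connected K\"ahler manifold to a smooth projective variety of dimension $d$, and set
\[
V_m := f_*\hol_X(mK_{X/Y}), \qquad V := V_1.
\]
For $d=1$, Fujita's theorem splits $V$ into a unitary flat bundle and an ample bundle (\cite{F}, \cite{CD}).
For any $d$, Catanese and Kawamata \cite{CK} obtained an orthogonal splitting $V = U \oplus W$, with $U$ unitary flat and $W$ \emph{generically ample}, that is, ample on a general complete intersection curve of hypersurfaces of high degrees.
Lombardi and Schnell \cite{LS}, after work of Iwai \cite{Iw}, found such a splitting $V_m = U_m \oplus W_m$ for all $m$ when $X$ is projective.

In these results the curve is general and of high degree because it is supplied by a restriction theorem for semistable sheaves.
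A semi-positive metric alone cannot remove this limitation: the bundle $T_{\PP^2}(-1)$ satisfies the metric hypotheses of \cite{LS} and is generically ample, but it is ample on no line.
We shall see that direct images behave better.
Our curves need not move, and they may be contained in the set of critical values of $f$, or in the locus where $V$ is not locally free.
No assumption is made on the degeneracy locus or on the local monodromies.

Here is the first main result:

\begin{Thm}\label{main} [canonical case]

Let $f: X \to Y$ and $V = U \oplus W$ be as above.
Let $\nu: C \to Y$ be a non-constant morphism from a smooth projective curve whose normal sheaf $N_\nu := \nu^*T_Y/T_C$ is ample. Then

(1) $\nu^*V = U_C \oplus W_C$, where $U_C$ is a unitary flat bundle and $W_C$ is ample.

(2) $\nu^*W$ is ample if $\nu$ satisfies the following condition:
\begin{itemize}
\item[$(*)$] a finite cover $Y' \to Y$, with $Y'$ normal and irreducible, is \'etale as soon as it is \'etale along the image of one connected component of $C \times_Y Y'$.
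\end{itemize}
Conversely, if $(*)$ fails, then $\nu^*W$ is not ample for a suitable $f$.

(3) Condition $(*)$ holds for every ample curve $C \subset Y$.
In particular $W|_C$ is ample for every smooth curve $C$ which is a complete intersection of ample divisors.
\end{Thm}

Statements about all curves were known for special bases.
For finite $f$, the bundle $W$ is ample when $Y = \PP^d$ by Lazarsfeld \cite{La}, and when $Y$ is rational homogeneous of Picard number one by Du and Fang \cite{DF}; see also \cite{DV} for Hodge modules on flag varieties.
Over an arbitrary base, the semi-positivity of $V$ on special curves is studied in \cite{PS} for finite $f$, and in \cite{Yu} in terms of residues and of the normal bundles of the boundary divisors.

Our second result covers the remaining values of $m$:

\begin{Thm}\label{pluri} [pluricanonical case]

Let $f: X \to Y$ be a surjective morphism of smooth projective varieties.

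(1) Assume that $f$ has connected fibres, that $\nu: C \to Y$ is as in Theorem~\ref{main}, and that $\deg \nu^*\det V_k > 0$ for some $k \ge 1$.
Then $\nu^*V_m$ is ample for every $m \ge 2$.

(2) Without assumptions on the fibres, either all the $V_m$, $m \ge 1$, are unitary flat, or $V_m|_C$ is ample for every $m \ge 2$ and every ample curve $C \subset Y$.
\end{Thm}

Thus $W_m$ is ample on every ample curve, for all $m \ge 1$.
For general curve sections, the alternative between flatness and ampleness is \cite[Theorem 4]{LS}, where it is assumed that, outside a subset of codimension two of $Y$, the morphism $f$ is smooth and $K_{X/Y}$ is $f$-semi-ample.

\vskip 1pc

Let us fix the terminology.
Curves are connected, and $\sF|_C$ means $\sF \otimes \hol_C$.
A coherent sheaf on a smooth projective curve is ample if and only if its quotient by the torsion is an ample vector bundle, and $\mu_{\min}$ denotes the least Harder--Narasimhan slope of this quotient.
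The zero sheaf counts both as ample and as unitary flat.
Following Ottem \cite{O1}, a smooth curve $C \subset Y$ is called \emph{ample} if its normal bundle is ample and $H^i(Y \setminus C, \sF) = 0$ for all $i \ge d-1$ and all coherent algebraic sheaves $\sF$.
A smooth complete intersection of ample divisors is ample, because its complement is a union of $d-1$ affine open sets.

\vskip 1pc

One would like to allow nef normal bundles in Theorem~\ref{main}~(1), and singular complete intersections in (3).
Both extensions are false.

\begin{Prop}\label{sharp}
(1) There are a finite morphism $f: X \to Y$ of smooth projective fourfolds and an elliptic curve $C \subset Y$ with nef normal bundle, such that $V|_C$ is not the direct sum of a unitary flat bundle and an ample bundle.

(2) There are a morphism $f$ onto a smooth quintic surface $Y \subset \PP^3$ and an irreducible nodal hyperplane section, on whose normalization $W$ has an invertible quotient of negative degree.
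\end{Prop}

To prove Theorem~\ref{main} we specialize the variation of Hodge structure to the normal bundle of $C$, where a finite cover of $C$ moves freely.
This shows that a flat quotient of $V$ on $C$ comes from a local system on a neighbourhood of $C$ (Theorem~\ref{local}).
The weak Lefschetz theorem of Napier and Ramachandran then leads back to $Y$.
Theorem~\ref{pluri} follows from the same local statement, applied on the total space of a vector bundle defined only near $C$.

\section{Proof of Theorem~\ref{main}}

We begin by recalling what we need from Saito's theory (\cite{S1}, \cite{S2}), in the analytic category.

Let $T$ be a connected complex manifold.
By a \emph{variation on $T$} we mean a polarized complex variation of Hodge structure $H$, defined on the complement $T^o$ of a proper closed analytic subset, such that $F^1H = 0$ and $H$ is a direct summand of the complexification of a polarizable real variation with quasi-unipotent local monodromies.
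It extends to a pure Hodge module $M(H)$ on $T$, whose perverse sheaf is the intersection complex of $H$ (\cite[3.21]{S2}).

Here a \emph{Hodge module} is a graded-polarizable real mixed Hodge module with an endomorphism of square $-1$.
Its filtered left $\mathcal{D}$-module and its perverse sheaf are the $\sqrt{-1}$-eigenspaces, as in \cite{PPS}.
Such objects can be tensored with unitary local systems.
We index so that $F_pM(H) = F^{-p}H$ on $T^o$.
All our Hodge modules satisfy $F_{-1}M = 0$, and we put
\[
V(M) := F_0M, \qquad V(H) := V(M(H)).
\]
We write $\Ch$ for the characteristic variety.
The following facts will be used.

\begin{enumerate}
\item[(a)] $V(H)$ is the sheaf of holomorphic sections of $F^0H$ whose Hodge norm is locally square integrable on $T$ (\cite{SY}, \cite{SZ}).
Hence, by Fubini's theorem, if $f$ is a proper surjective K\"ahler morphism of manifolds of relative dimension $n$, and $H = R^nf_*\CC(n)$ over the set of regular values, then $V(H)$ is the direct image of the relative canonical sheaf.

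\item[(b)] If a morphism $e$ is non-characteristic for $M$, for instance if it is a submersion, then $e^*M$ is a Hodge module (after the usual shift) and $V(e^*M) = e^*V(M)$ (\cite[2.25, 2.26]{S2}).

\item[(c)] Let $t: T \to \CC$ be a submersion, and let $\sV$ be the intersection of $F_0M$ with the part of index $>-1$ of the Kashiwara--Malgrange filtration along $t=0$.
Then $\sV$ is coherent and equals $V(M)$ where $t \neq 0$.
The sheaf $\sV/t\sV$ has a finite filtration whose graded sheaf is $V(\psi_tM)$, where $\psi_tM$ is the Hodge module of nearby cycles (\cite[3.2.1]{S1}, \cite[\S 2]{S2}).

\item[(d)] Let $C$ be a smooth projective curve, $\mathrm{pr}: B \times C \to B$ the projection, and $M$ a Hodge module on $B \times C$ with perverse sheaf $K$.
Then $R^1\mathrm{pr}_*(V(M) \otimes \omega_C)$ injects into the $\mathcal{D}$-module corresponding to ${}^p\sH^1R\mathrm{pr}_*K$.
Indeed $V(M) \otimes \omega_C$ is the lowest step of the filtered relative de Rham complex, and the filtered direct image is strict (\cite[2.14]{S2}).
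\end{enumerate}

We also need two lemmas on vector bundles over a smooth projective curve $C$.

\begin{Lem}\label{criterion}
A coherent sheaf $\sF$ on $C$ is ample if and only if, for every unitary flat bundle $\sL$, we have $\Hom(\sF,\sL) = 0$, or equivalently $H^1(C, \sF \otimes \sL^\vee \otimes \omega_C) = 0$.
\end{Lem}

\begin{proof}
The condition is necessary since $\sL$ is semistable of degree $0$.
If $\sF$ is not ample, it has a non-zero locally free quotient $Q$ of degree $\le 0$ by \cite{Ha}.
Take $Q$ of least rank, and embed it in a bundle $Q'$ of the same rank and of degree $0$.
If $Q'$ were not stable, the image of $\sF$ in a destabilizing quotient would contradict the minimality.
So $Q'$ is unitary flat by \cite{NS}.
\end{proof}

The next lemma is a version, with control of the branch points, of a result of Campana and Flenner \cite{CF}.

\begin{Lem}\label{cover}
Let $N$ be an ample vector bundle on $C$ and $\Sigma \subset C$ a finite set.
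There is a finite cover of smooth curves $\phi: C' \to C$, \'etale over $\Sigma$, such that $\phi^*N$ is globally generated.
\end{Lem}

\begin{proof}
All covers in this proof are \'etale over $\Sigma$.
Finitely many of them are dominated by a Galois one.

If $N$ has rank one, choose two sections of a very ample power $N^k$ which have no common zero and do not vanish on $\Sigma$, and extract their $k$-th roots.

Let $N$ be semistable of rank $r \ge 2$ and slope $\mu > 0$.
On the bundle of lines in $N$, let $\xi$ be the class of $\hol(1)$ and $F$ that of a fibre.
The class $\xi + \mu F$ is nef, with top self-intersection $0$ (\cite[Theorem 3.1]{Mi}).
So for small rational $\epsilon > 0$ the class $h := \xi + (\mu+\epsilon)F$ is ample, and
\[
\xi \cdot h^{r-1} = (r-1)\epsilon - \mu < 0.
\]
Given a line $\ell \subset N_x$, a general complete intersection curve of high multiples of $h$ through $[\ell]$ is smooth and \'etale over $\Sigma$.
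On it, $\hol(-1)$ is an ample line subbundle of the pull-back of $N$.
Let $\ell$ run through $r$ independent lines and use the rank one case.
We obtain a Galois cover on which $N$ is generated at one point over $x$, hence at all of them, hence over a Zariski neighbourhood of $x$.
Finitely many such neighbourhoods cover $C$.

In general we may assume, after a cover, that $N = N_1 \otimes A$ with $\deg A = 1$ and $N_1$ nef.
Fix $y \in C$.
If $\deg N_1 > 0$, the first step $N^+$ of the Harder--Narasimhan filtration of $N_1$ is ample.
Let $N_2$ be the kernel of a map $N_1 \to \CC_y$ which is non-zero on $N^+$.
Then $N_2 \cap N^+$ has colength one in an ample bundle, so it is nef.
Hence $N_2$, an extension of $N_1/N^+$ by this bundle, is nef.
Repeating, we arrive at a nef subsheaf of degree $0$.
Thus $N$ contains a semistable bundle of slope $1$ which equals $N$ outside $y$.
Using two different points $y$, we write $N$ as a quotient of the sum of two such bundles, to which the previous cases apply.
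\end{proof}

Both main theorems rest on the following local result.

\begin{Thm}\label{local}
Let $T$ be a complex manifold, not necessarily compact, and $C \subset T$ a smooth compact curve with ample normal bundle $N$.
Let $H$ be a variation on $T$, and $j: T^o \to T$ the inclusion.
If $V(H)|_C$ is not ample, then the restriction to $C$ of the constructible sheaf $j_*H^\vee$ contains a non-zero unitary local system on $C$.
\end{Thm}

\begin{proof}
Set $q := \dim T$, let $K$ be the intersection complex of $H$, and write $\pi: N \to C$ for the total space of the normal bundle.

\emph{Step 1: specialization.}
Let $t: \mathcal{T} \to \CC$ be the deformation to the normal cone.
It equals $T \times \CC^*$ where $t \ne 0$, its central fibre is $N$, and it contains $C \times \CC$, which meets $N$ in the zero section.
Let $\mathcal{M}$ be the Hodge module on $\mathcal{T}$ attached to the pull-back of $H$, and put $M_0 := \psi_t\mathcal{M}$.
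The perverse sheaf $K_0$ of $M_0$ is the Verdier specialization of $K$.
It is monodromic, hence algebraically constructible by Chow's theorem.
Specialization commutes with the duality functor $\mathbb{D}$ and does not change the restriction to $C$ (\cite{Ve}).
Therefore
\begin{equation}\label{restr}
\sH^{-q}(\mathbb{D}K_0)|_C \cong \sH^{-q}(\mathbb{D}K)|_C = (j_*H^\vee)|_C.
\end{equation}

We claim that $V(M_0)|_C$ is not ample.
Let $\sV \subset V(\mathcal{M})$ be as in (c).
By Lemma~\ref{criterion} there is a unitary flat bundle $\sL$ with
\[
H^1(C, \sV|_{C \times \{t\}} \otimes \sL^\vee \otimes \omega_C) \neq 0
\]
for all $t \neq 0$.
A top direct image commutes with base change, so these groups are the fibres of a coherent sheaf on $\CC$, and the group at $t=0$ is non-zero as well.
By (c), $\sV|_{C \times \{0\}}$ is a successive extension of quotients of $V(M_0)|_C$.
The claim follows.

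\emph{Step 2: moving the curve.}
Take an algebraic Whitney stratification of $N$ adapted to $K_0$.
By generic smoothness there is a finite set $\Sigma \subset C$ outside of which the fibres $N_x$ are transversal to all strata.
So $\Ch(K_0)$ contains no non-zero conormal vector of $N_x$ for $x \notin \Sigma$.

Choose $\phi: C' \to C$ as in Lemma~\ref{cover}, and let $\pi': N' \to C'$ be the total space of $\phi^*N$.
Since $\phi$ is \'etale over $\Sigma$, the map $\Phi: N' \to N$ is non-characteristic for $M_0$.
Put $B := H^0(C', \phi^*N)$.
The evaluation map $e: B \times C' \to N'$ is a surjection of vector bundles, so it is smooth with connected fibres.
By (b), the restriction of $V(e^*\Phi^*M_0)$ to $\{0\} \times C'$ is $\phi^*(V(M_0)|_C)$, which is not ample.

By Lemma~\ref{criterion} and base change, there is a unitary local system $L'$ on $C'$ such that
\[
M_1 := e^*(\Phi^*M_0 \otimes \pi'^*L'^\vee)
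\quad \text{satisfies} \quad
R^1\mathrm{pr}_*(V(M_1) \otimes \omega_{C'}) \neq 0.
\]
Let $K_1$ be the perverse sheaf of $M_1$.
By (d), $P := {}^p\sH^1R\mathrm{pr}_*K_1$ is non-zero.
As $\mathrm{pr}$ is smooth and proper with connected one-dimensional fibres, the adjunction map $K_1 \to \mathrm{pr}^*P[1]$ is an epimorphism of perverse sheaves (\cite[4.2.6.2]{BBD}).

Let $(b,\zeta) \in \Ch(P) \subset B \times B^\vee$.
For every $x \in C'$, the covector $(\zeta,0)$ at $(b,x)$ belongs to $\Ch(K_1)$.
Since $K_1$ is a pull-back under $e$, the form $\zeta$ vanishes on the kernel of $B \to N'_x$.
So $\zeta$ factors through a homomorphism $\phi^*N \to \hol_{C'}$, and $\zeta = 0$ because $\phi^*N$ is ample.

Thus $P$ is a shifted local system on the vector space $B$, hence constant, and $K_1$ has a constant quotient of rank one.
The shifted pull-back under $e$ is fully faithful on perverse sheaves (\cite[4.2.5]{BBD}).
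We obtain a non-zero morphism
\[
\Phi^*K_0 \to \pi'^*L'[q].
\]

\emph{Step 3: descent.}
By adjunction there is a non-zero morphism $K_0 \to \pi^*\phi_*L'[q]$.
Let $\iota$ be the inclusion in $C$ of the complement of the branch points of $\phi$.
Then $\phi_*L'$ is a direct sum of sheaves $L = \iota_*L^o$, with $L^o$ an irreducible unitary local system.
The perverse sheaves $\pi^*L[q]$ are simple, so one of them is a quotient of $K_0$.

If this $L$ were not locally constant at a branch point $x$, the conormal bundle of $N_x$ would lie in $\Ch(K_0)$, although $x \notin \Sigma$.
Hence $L$ is a unitary local system on all of $C$.
Dualizing gives a monomorphism $\pi^*L^\vee[q] \to \mathbb{D}K_0$.
The functor $\sH^{-q}$ is left exact on perverse sheaves, so $L^\vee$ injects into the sheaf \eqref{restr}.
\end{proof}

We now turn to Theorem~\ref{main}.
Let $Y^o$ be the set of regular values of $f$, let $n := \dim X - d$, and let $H := R^nf_*\CC(n)$ on $Y^o$, so that $V = V(H)$.

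By Deligne \cite[1.12, 1.13]{De}, a polarized complex variation on a quasi-projective manifold is an orthogonal sum of subvariations with irreducible monodromy.
Moreover the Hodge decomposition of an irreducible local system is unique up to a shift.
In particular an irreducible unitary summand has a single Hodge type.

Write $H = \bigoplus H_i$ in this way.
Say that a variation on a manifold is \emph{of unitary type} if its local system is unitary and extends to a local system on the whole manifold.
If $H_i$ is of unitary type on $Y$, then $V(H_i)$ is unitary flat (possibly zero) by (a).
Let $U$ be the sum of these $V(H_i)$, and $W$ the sum of the others.
We prove the theorem for this splitting.
It is the splitting of \cite{CK}: by (3) our $W$ is generically ample, so it is the common kernel of all maps from $V$ to unitary flat bundles, and $U$ is its orthogonal complement.

\vskip 1pc

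We prove (1).
An embedding $C \subset \PP^3$, together with $\nu$, embeds $C$ in $Y \times \PP^3$.
The normal bundle $N$ is ample, by the exact sequence
\[
T_{\PP^3}|_C \to N \to N_\nu \to 0.
\]
Let $T$ be an open regular neighbourhood of $C$, for a triangulation of $Y \times \PP^3$ compatible with $C$ and with $(Y \setminus Y^o) \times \PP^3$.
Let $p: T \to Y$ be the projection and $T^o := p^{-1}(Y^o)$.
Then $C$ is a deformation retract of $T$, and $T$ can be shrunk into any neighbourhood of $C$ without changing the homotopy type of $T^o$.

We apply \cite[Theorem 0.1]{NR}: if a smooth curve in a projective manifold has ample normal bundle, then for every connected neighbourhood $T$ of the curve and every dense Zariski open set $Z$, the image of $\pi_1(T \cap Z) \to \pi_1(Z)$ has finite index.
So the image of $\pi_1(T^o)$ in $\pi_1(Y^o)$ defines a finite cover $g: Y_1 \to Y$, with $Y_1$ normal and irreducible.

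The map $p$ lifts to $Y_1$ over $T^o$, and the lift extends to $p_1: T \to Y_1$ because $g$ is finite.
This gives a section of $Y_1 \times \PP^3 \to Y \times \PP^3$ over $T$.
By normality its image is a connected component of the preimage of $T$.
Hence $g$ is \'etale along $p_1(T)$.

Decompose each $g^*H_i$ into irreducible variations $H_{ik}$ on $g^{-1}(Y^o)$.
By construction $\pi_1(T^o)$ surjects onto $\pi_1(g^{-1}(Y^o))$.
So $p_1^*H_{ik}$ has the same monodromy group as $H_{ik}$, and in particular it is irreducible.
By (b),
\[
\nu^*V(H_i) = \bigoplus_k V(p_1^*H_{ik})|_C .
\]
If $p_1^*H_{ik}$ is of unitary type on $T$, then $H_{ik}$ is unitary and has a single Hodge type, so the corresponding summand is unitary flat.

Suppose that a summand $V(p_1^*H_{ik})|_C$ is not ample.
The local system given by Theorem~\ref{local} extends to $T$, and its inclusion in $j_*p_1^*H_{ik}^\vee$ extends to a neighbourhood of $C$.
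After shrinking $T$, irreducibility shows that this inclusion is an isomorphism on $T^o$.
So $p_1^*H_{ik}$ is of unitary type.
This proves (1), with $U_C$ the sum of the summands for which $p_1^*H_{ik}$ is of unitary type.

\vskip 1pc

We prove (2).
Assume $(*)$, so that $g$ is \'etale.
It suffices to show that, if some $p_1^*H_{ik}$ is of unitary type on $T$, then $H_i$ is of unitary type on $Y$.

Each finite quotient of the monodromy group of $H_{ik}$ defines a normal irreducible cover $Y_2 \to Y_1$ which is \'etale over $p_1(T)$.
By $(*)$, applied to $Y_2 \to Y$, this cover is \'etale.
A finitely generated linear group is residually finite by Malcev's theorem.
Hence the monodromy representation of $H_{ik}$, which is unitary, factors through $\pi_1(Y_1)$.
Since $H_i$ embeds in $g_*H_{ik}$, it is of unitary type on $Y$.

Conversely, let $Y' \to Y$ violate $(*)$, and let $X$ be a projective resolution of $Y'$.
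Then $H$ is the permutation representation $\CC^S$ on a general fibre $S$.
Put
\[
I := \ker(\pi_1(Y^o) \to \pi_1(Y)), \qquad I_T := \ker(\pi_1(T^o) \to \pi_1(T)).
\]
The group $I_T$ maps to $I$.
By the descriptions above, the ranks of $U$ and $U_C$ are the numbers of orbits of $I$ and of $I_T$ on $S$.
The normal subgroup $I$ has no fixed point, because $\pi_1(Y^o)$ acts transitively and the cover is not \'etale.
But $I_T$ has a fixed point, because for small $T$ a component of $T \times_Y Y'$ is \'etale over $T$.
Therefore $U_C$ has larger rank than $U$.
So the map $\nu^*W \to U_C$ is non-zero, and $\nu^*W$ is not ample.

\vskip 1pc

We prove (3).
An ample curve $C$ meets every prime divisor $D$, since $H^{d-1}(D,\omega_D) \neq 0$.
Let $Y' \to Y$ be a cover as in $(*)$.
Suppose that the preimage of $C$ is a disjoint union of non-empty closed sets $Z_1$ and $Z_2$.
For a coherent sheaf on $Y'$, the group $H^{d-1}$ vanishes on $Y' \setminus (Z_1 \cup Z_2)$ by hypothesis, and $H^d$ vanishes on the non-complete varieties $Y' \setminus Z_i$ by Lichtenbaum's theorem.
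The Mayer--Vietoris sequence gives $H^d(Y',\omega_{Y'}) = 0$, which is absurd.

So the preimage of $C$ is connected.
If the cover is \'etale along it, the branch locus misses $C$.
By purity the branch locus is a divisor, hence it is empty.
\qed

\begin{Rem}
Assertion (1) and the first half of (2) were proved for $V(H)$, where $H$ is any variation on $Y$.
By \cite{S3} they therefore hold for all the sheaves $R^if_*\hol_X(K_{X/Y})$ when $X$ is projective.
\end{Rem}

\section{Proof of Theorem~\ref{pluri}}

In this section $X$ is projective.
Following Kawamata \cite{K} and Viehweg \cite{Vi}, we pass from $V_m$ to a Hodge bundle by extracting a root of a pluricanonical form.
There may be too few such forms, even near $C$.
We use instead the tautological form on a vector bundle which maps onto $V_m$ near $C$.
The restriction of this bundle to $C$ can be prescribed:

\begin{Lem}\label{extend}
Let $C$ be a smooth curve in a smooth projective variety $Z$, and $\sF$ a coherent sheaf on $Z$.
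Every surjection $E_0 \to \sF|_C$ from a vector bundle on $C$ is the restriction of a surjection $E \to \sF|_T$, where $E$ is a holomorphic vector bundle on an analytic neighbourhood $T$ of $C$.
\end{Lem}

\begin{proof}
Cover $C$ by two affine open sets $Z_1, Z_2 \subset Z$ such that $E_0$ is trivial on each $C \cap Z_i$.
Lift the given map to $\varphi_i: \hol_{Z_i}^r \to \sF|_{Z_i}$.
After shrinking $Z_i$ to an affine neighbourhood of $C \cap Z_i$, the map $\varphi_i$ is surjective.
Lift the transition matrix of $E_0$ to a matrix $\gamma$ on $Z_1 \cap Z_2$.
The map $\varphi_1 - \varphi_2\gamma$ takes values in $\mathcal{I}_C\sF = \varphi_2(\mathcal{I}_C^{\oplus r})$.
So, changing $\gamma$ by a matrix with entries in $\mathcal{I}_C$, we get $\varphi_1 = \varphi_2\gamma$.

Choose relatively compact open sets $\Omega_i \subset Z_i$ which cover $C$.
The zero set of $\det\gamma$ in $\overline{\Omega}_1 \cap \overline{\Omega}_2$ is compact and disjoint from $C$.
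On its complement $T$ in $\Omega_1 \cup \Omega_2$, the matrix $\gamma$ defines $E$ and the $\varphi_i$ glue.
\end{proof}

\begin{Prop}\label{spread}
Let $\nu: C \to Y$ be as in Theorem~\ref{main}.
Suppose that, for some $k \ge 1$, there is a non-zero coherent subsheaf $\sA \subset V_k$ with $\nu^*\sA$ ample.
Then $\nu^*V_m$ is ample for every $m \ge 2$.
\end{Prop}

\begin{proof}
Suppose that $V_m \neq 0$ and that $\mu := \mu_{\min}(\nu^*V_m) \le 0$.
Put $\mu' := \mu_{\min}(\nu^*\sA) > 0$.
Replacing $X$ by a smooth birational model does not change the direct images.
So we may assume that the images of $f^*V_m$ and $f^*\sA$ under the evaluation maps are
\[
\hol_X(mK_{X/Y} - G) \quad \text{and} \quad \hol_X(kK_{X/Y} - G'),
\]
where $G$, $G'$ are effective and $G + G'$ has simple normal crossing support.

Choose a rational number $0 < \delta < 1$ so small that $\lfloor \delta G' \rfloor = 0$ and
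\[
c := (m-1-\delta k)/m > 0.
\]
Since $c < 1$ and $\mu \le 0$, we have $c\mu + \delta\mu' > \mu$.
So there are rational numbers $a < \mu$ and $a' < \mu'$ with
\begin{equation}\label{ineq}
b := ca + \delta a' \ge \mu .
\end{equation}
Composing $\nu$ with a finite cover keeps the normal sheaf ample and multiplies the slopes by the degree.
Hence we may assume that $a$, $a'$ and $b$ are integers.

Embed $C$ in $Y \times \PP^3$ as before, with ample normal bundle $N$.
We omit pull-backs from the notation.
By Lemma~\ref{extend} with $\sF = 0$, there is a line bundle $\Lambda$, on a neighbourhood $T$ of $C$, which has degree one on $C$.
The sheaves $V_m \otimes \Lambda^{-a}$ and $\sA \otimes \Lambda^{-a'}$ are ample on $C$.
An ample sheaf on $C$ is a quotient of an ample bundle, since a torsion sheaf is a quotient of a sum of ample line bundles.
So, after shrinking $T$, Lemma~\ref{extend} gives surjections
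\[
E \to V_m \otimes \Lambda^{-a}, \qquad E' \to \sA \otimes \Lambda^{-a'},
\]
where $E$ and $E'$ are vector bundles on $T$ which are ample on $C$.
Let $\EE$ be the total space of $E \oplus E'$.
The curve $C$, placed in the zero section, has the ample normal bundle $N \oplus E|_C \oplus E'|_C$ in $\EE$.

On the manifold $X_\EE := X \times_Y \EE$ we have tautological sections $s$ of $\omega_{X/Y}^m \otimes \Lambda^{-a}$ and $s'$ of $\omega_{X/Y}^k \otimes \Lambda^{-a'}$.
Their divisors are $G + S$ and $G' + S'$, where $S$ and $S'$ are cut out by linear forms on the fibres of $E$ and of $E'$ which are nowhere identically zero.
Therefore
\[
\Delta := c(G+S) + \delta(G'+S')
\]
has simple normal crossing support, and $\lfloor \Delta \rfloor \le G$.

Put $L := \omega_{X/Y}^{m-1} \otimes \Lambda^{-b}$, and let $l$ be a common denominator of $c$ and $\delta$.
Then $s^{lc}s'^{\,l\delta}$ is a section of $L^l$.
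Let $\widetilde{X}$ be a functorial resolution of the cyclic cover
\[
z^l = s^{lc}s'^{\,l\delta},
\]
taken over a relatively compact neighbourhood of $C$ which is stable under rotation of the fibres of $E$.
By \cite[\S 3]{EV}, the sheaf $\omega_{X/Y} \otimes L(-\lfloor \Delta \rfloor)$ is an eigensheaf of the direct image of $\omega_{\widetilde{X}/\EE}$ on $X_\EE$, for a faithful character of the cyclic group.
Let $H$ be the corresponding summand of the variation given by the middle cohomology of the fibres of $\widetilde{X} \to \EE$.
All local sections of $V_m$ vanish along $G \ge \lfloor \Delta \rfloor$.
So (a) and flat base change give
\[
V(H) = V_m \otimes \Lambda^{-b}.
\]

The rotation $(v,v') \mapsto (e^{i\theta}v, v')$ of $\EE$ lifts to $\widetilde{X}$ by $z \mapsto e^{ic\theta}z$.
So the monodromy along a general orbit is induced by the covering transformation $z \mapsto e^{2\pi i c}z$.
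It acts on $H$ by a scalar different from $1$, because $0 < c < 1$.
Every neighbourhood of a point of $C$ contains such orbits, hence $(j_*H^\vee)|_C = 0$.
By Theorem~\ref{local}, $V(H)|_C$ is ample.
This means that $\mu > b$, contradicting \eqref{ineq}.
\end{proof}

It remains to find $\sA$.
We use the weak positivity theorem (\cite{Vi}, \cite[Theorem 1.1]{Fn}).
It says that, if $h: Z \to Y$ is a surjective morphism of smooth projective varieties, $(Z,\Delta)$ is klt and $l\Delta$ is integral, then $\sG := h_*\hol_Z(l(K_{Z/Y} + \Delta))$ is weakly positive.
That is, given an ample $A$ and an integer $\alpha > 0$, the sheaf $(S^{\alpha\beta}\sG)^{\vee\vee}(\beta A)$ is generically generated by global sections for some $\beta > 0$.

The ideas in the next lemma are not new.
For pseudo-effective divisors, (i) can be found in \cite{Dr}, and (ii), which rests on Viehweg's fibre product construction, in \cite{CP}.
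We include the proof because we need actual sections.
An open set is called \emph{big} if its complement has codimension at least two.

\begin{Lem}\label{line}
Assume that $f$ has connected fibres and that $V_k \ne 0$.
Let $X_{\mathrm{sm}} \subset X$ be the open set where $f$ is smooth.

(i) There is an effective divisor $R$, containing every prime divisor of $X$ disjoint from $X_{\mathrm{sm}}$, such that $K_{X/Y} - R + f^*A$ is $\QQ$-effective for every big $\QQ$-divisor $A$ on $Y$.

(ii) If $\deg \nu^*\det V_k > 0$, then some $V_l$ contains an invertible sheaf of positive degree on $C$.
\end{Lem}

\begin{proof}
(i) By \cite[Lemma 7.3]{Vi} there are smooth birational models $u: Y_1 \to Y$ and $v: X_1 \to X$, and a morphism $f_1: X_1 \to Y_1$ over $f$, such that every divisor whose image in $Y_1$ has codimension $\ge 2$ is $v$-exceptional.
For a prime divisor $D \subset X_1$ such that $f_1(D)$ is a divisor, let $a_D$ be the multiplicity of $D$ in the pull-back of $f_1(D)$.
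Put
\[
R_1 := \sum (a_D - 1)D, \qquad R := v_*(R_1 + f_1^*K_{Y_1/Y}).
\]
A vertical prime divisor of $X$ not contained in $R$ lies with multiplicity one over a divisor of $Y$, so it meets $X_{\mathrm{sm}}$.

Take a generically finite cover $Y' \to Y_1$, with $Y'$ smooth and projective, whose ramification indices over each $f_1(D)$ are divisible by $a_D$.
Let $\rho: X' \to X_1$ be the normalized main component of the base change.
Over a big open subset of $Y_1$ we have
\[
K_{X'/Y'} = \rho^*(K_{X_1/Y_1} - R_1),
\]
as one sees from the local equation $y = x^{a_D}$ of $f_1$.
Apply weak positivity to a resolution of $X'$.
The sum of $K_{X'/Y'}$ and the pull-back of $A$ is then $\QQ$-effective over a big open subset of $Y_1$.
We push it forward by $\rho$ and $v$.
By the choice of $X_1$, the result $K_{X/Y} - R + f^*A$ is $\QQ$-effective on all of $X$.

(ii) Let $r$ be the rank of $V_k$, let $\lambda$ be a divisor of $\det V_k$, and let $A$ be ample.
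The $r$-fold fibre product $Z^o$ of $X_{\mathrm{sm}}$ over $Y$ is smooth and irreducible.
Choose a smooth projective compactification $h: Z \to Y$.
Its boundary does not dominate $Y$.

On $Z^o$, the divisor $K_{Z/Y}$ is the sum of the pull-backs of $K_{X/Y}$.
So the map $\det V_k \to V_k^{\otimes r}$, defined on a big open set, yields a non-zero section of $kK_{Z/Y} - h^*\lambda$ on $Z^o$.
Let $\Gamma$ be the closure of its divisor, and take a multiple $l$ of $k$ such that $(Z, \Gamma/l)$ is klt.
Then $\sG := h_*\hol_Z(lK_{Z/Y} + \Gamma)$ is weakly positive.

The fibre of $\sG$ at a general point $y$ is $H^0(X_y, (l+k)K_{X_y})^{\otimes r}$, which contains an element $\sigma^{\otimes r} \neq 0$.
So restriction to the diagonal $X_{\mathrm{sm}} \subset Z^o$ gives a non-zero map
\[
f^*\sG \to \hol(r(l+k)K_{X/Y} - f^*\lambda) \quad \text{on } X_{\mathrm{sm}}.
\]
Choose a rational $\eta > 0$ such that $P := (\lambda - \eta A)/(r(l+k))$ has positive degree on $C$.
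By weak positivity, $K_{X/Y} - f^*P$ is $\QQ$-effective on $X_{\mathrm{sm}}$.
Hence $K_{X/Y} - f^*P + bR$ is $\QQ$-effective on $X$ for some integer $b > 0$.
By (i), the divisor
\[
(1+b)K_{X/Y} - f^*(P - b\eta' A)
\]
is $\QQ$-effective for every rational $\eta' > 0$.
For small $\eta'$, a suitable multiple of $P - b\eta' A$ gives the required subsheaf.
\end{proof}

Assertion (1) of Theorem~\ref{pluri} follows from Lemma~\ref{line}~(ii) and Proposition~\ref{spread}.

\vskip 1pc

We prove (2).
Let $C \subset Y$ be an ample curve, with normal bundle $N$.
We first observe that $D \cdot C > 0$ for every pseudo-effective divisor $D \not\equiv 0$.
This is clear for $d=1$, so let $d \ge 2$.

A prime divisor $D$ meets $C$.
If it contains $C$, the leading term of its equation is a non-zero map $\hol_C(-D) \to S^iN^\vee$ with $i > 0$.
In both cases $D \cdot C > 0$.
So a pseudo-effective divisor has non-negative degree on $C$.
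If the degree is zero, the divisor has numerical dimension zero by \cite[Theorem 1]{O2}.
It is then numerically equivalent to an effective $\mathbb{R}$-divisor (\cite[V.1.12]{Na}), which must be zero.

Suppose now that some $V_k$ is not unitary flat.
Assume first that $f$ has connected fibres.
By \cite{CK} and \cite{LS}, the generically ample summand $W_k$ is non-zero, so $\det V_k \not\equiv 0$.
This line bundle is pseudo-effective by weak positivity.
Hence it has positive degree on $C$, and (1) applies.

In general let $X \to Y' \to Y$ be the Stein factorization.
If $Y' \to Y$ is \'etale, the preimage of $C$ is an ample curve in $Y'$.
We conclude by the previous case, since direct images under finite \'etale maps preserve unitary flatness and ampleness.

If $Y' \to Y$ is not \'etale, let $Y''$ be a resolution of $Y'$.
We may assume that $X$ maps to $Y''$.
Let $W''$ be the summand $W$ for the morphism $Y'' \to Y$.
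It is non-zero, by the computation of the rank of $U$ in the proof of Theorem~\ref{main}~(2), and $W''|_C$ is ample by Theorem~\ref{main}~(3).
Choose an ample $\QQ$-divisor $A$ on $Y$ with $A \cdot C < \mu_{\min}(W''|_C)$.
By Lemma~\ref{line}~(i) for $X \to Y''$, some multiple $l(K_{X/Y''} + f^*A)$, with $lA$ integral, has a non-zero section.
Multiplication by this section gives a non-zero map
\[
S^lW'' \otimes \hol_Y(-lA) \to V_l .
\]
Its image is ample on $C$, and Proposition~\ref{spread} applies.
\qed

\begin{proof}[Proof of Proposition~\ref{sharp}]
(1) Let the additive group $\mathbb{G}_a$ act on $\PP^1$ by $x \mapsto x/(1-sx)$, and hence on the symmetric powers $\PP^2$ and $\PP^3$.
Addition of divisors is an equivariant triple cover $\PP^1 \times \PP^2 \to \PP^3$.
Its fibre over the fixed point $o = 3[0]$ has coordinate ring $\CC[x]/(x^3)$, on which the action is $x \mapsto x + sx^2$.

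Twisting by a non-trivial $\mathbb{G}_a$-torsor over an elliptic curve $C$, we get a triple cover $f: X \to Y$ of smooth projective fourfolds.
The point $o$ gives a section $C \subset Y$.
Its normal bundle is a successive extension of trivial bundles, so it is nef.
Since $V = (f_*\hol_X)^\vee$, the bundle $V|_C$ is the sum of $\hol_C$ and the non-split extension of $\hol_C$ by $\hol_C$.
It is semistable of degree $0$, so it has no non-zero ample summand.
It is not polystable, so it is not unitary flat.

(2) Let $C_0 = \{F_5 = 0\}$ be an irreducible quintic with six nodes in the plane $\{w = 0\} \subset \PP^3$.
For a general quartic form $F_4$, the surface $Y = \{F_5 + wF_4 = 0\}$ is smooth.
Let $\mathcal{I} \subset \hol_Y$ be the ideal of the nodes.
For large $k$, take a general $D \in |\hol_Y(k+1)|$ which is singular at the nodes.
Blowing up the nodes gives a log resolution of $C_0 + D$.

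Let $X$ be a resolution of the cyclic cover of degree $k$ defined by $(k-1)C_0 + D \in |\hol_Y(2k)|$.
Then $V$ has the direct summand $\hol_Y(2) \otimes \sJ(\Delta)$, where $\sJ(\Delta)$ is the multiplier ideal of $\Delta := ((k-1)C_0 + D)/k$.
The divisor $\Delta$ has coefficients less than $1$ and multiplicity $2$ at each node, so $\sJ(\Delta) = \mathcal{I}$.
On the normalization $\PP^1$ of $C_0$, the sheaf $\mathcal{I}(2)$ has an invertible quotient of degree $10 - 12 = -2$.
The flat bundle $U$ maps to zero in this quotient, so $W$ maps onto it.
\end{proof}

\end{document}
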